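\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{them}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\gm}{\Gamma}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\hh}{\mathfrak h}
\newcommand{\tf}{\mathfrak t}
\newcommand{\Sp}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\qu}{/\!\!/}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\can}{\mathrm{can}}

\title{Quantization Commutes with Reduction for\\ Proper Quasi-Symplectic Groupoids}
\author{Claude}
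\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We compute the quantization of the classical intertwiner space of two prequantized Hamiltonian spaces of an arbitrary proper quasi-symplectic groupoid. If this space is compact and the isotropy groups have locally constant dimension, its Riemann--Roch number is the intertwining number of the quantizations of the two spaces, a finite sum over Bohr--Sommerfeld orbits. As applications, we obtain a factorization formula for quasi-Hamiltonian spaces of any compact Lie group and a Peter--Weyl formula for compact symplectic groupoids.
\end{abstract}

\tableofcontents

\section{Introduction}

Quasi-symplectic groupoids \cite{BCWZ,X2} provide a common target for ordinary momentum maps, group-valued momentum maps \cite{AMM}, and Lagrangian torus fibrations. Two Hamiltonian spaces $X_1,X_2$ of such a groupoid $\gm\toto M$ determine a classical intertwiner space
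$$Y=\overline{X_2}\times_\gm X_1=\gm\backslash(X_2\times_MX_1).$$
The name \cite{X1} comes from the case $\gm=T^*G$, where the Guillemin--Sternberg principle ``$[Q,R]=0$'' \cite{GS} says that $Y$ quantizes to the space of intertwining operators between the quantizations of $X_2$ and $X_1$.

Laurent-Gengoux and Xu \cite{LX} proposed that this principle should govern every momentum map theory, and they carried out the first step. Their main theorem \cite[\S4.2]{LX} constructs a prequantum line bundle $L_Y$ on $Y$ from compatible prequantizations of $\gm$, $X_1$ and $X_2$, when $\gm$ is exact and acts freely. Krepski \cite{Kr} gave a definition of prequantization which needs no exactness, and Safronov \cite{Sa} prequantized Lagrangian intersections in derived algebraic geometry. These constructions do not determine the Riemann--Roch number of $L_Y$.

That number has been computed for particular groupoids. For $T^*G$ this is the theorem of Meinrenken \cite{Me} and Meinrenken--Sjamaar \cite{MS}; see also \cite{TZ,P1,PV}, and \cite{MZ,P2} for proper momentum maps. For the Alekseev--Malkin--Meinrenken (AMM) groupoid of a simply connected group it is the factorization theorem of Meinrenken--Woodward \cite{MW}. For Lagrangian torus fibrations it is the count of Bohr--Sommerfeld fibres \cite{An,FFY,HKY}. The theorem of Bos \cite{Bo} concerns a different, fibrewise notion of Hamiltonian groupoid action.

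In this paper we prove the principle for all proper quasi-symplectic groupoids. Let $R\to\gm$ be the prequantization, an $S^1$-central extension with a connection. The connection is flat over each isotropy group $\gm_m$. The part of the irreducible representations is played by pairs $(b,\rho)$, where $b$ is an orbit through a point $m$, and $\rho$ is an irreducible representation of $R_m$ whose differential is this flat connection. A prequantized Hamiltonian space $X$ with proper momentum map $J$ has a multiplicity $Q(X;b,\rho)\in\mathbb Z$, the Riemann--Roch number of $J^{-1}(m)/\gm_m$ twisted by $\rho^*$. Our main result, Theorem \ref{thm:main}, is the formula
$$\RR(Y,L_Y)=\sum_{(b,\rho)}Q(X_2;b,\rho)\,Q(X_1;b,\rho).$$
The groupoid need not be regular or come from a group action, its isotropy groups may be disconnected, and the quotients $J_k^{-1}(m)/\gm_m$ may be singular. In place of the freeness assumed in \cite{LX}, we ask that the isotropy groups on $X_2\times_MX_1$ have locally constant dimension, so that $Y$ is an orbifold. We do not treat more singular $Y$, which \cite{MS,MW} handle for their groupoids by desingularization.

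By a theorem of Zung \cite{Zu}, $\gm$ looks like some $T^*G$ near each orbit. The difficulty is global. The proof in \cite{MW} cuts $Y$ along a polyhedral subdivision of the alcove, whereas $M/\gm$ is in general an integral affine orbifold with corners and with arbitrary monodromy. We use instead the centres of the isotropy groups, which act locally on $Y$. Deforming the Dirac operator along these actions concentrates its index at finitely many orbits. Each contribution is then the index of a single small symplectic cut, to which the theorem for compact groups applies. The idea of localizing an index along local torus actions is due to Fujita, Furuta and Yoshida \cite{FFY}. Our deformation is a bounded variant of theirs, and our estimate adapts that of Tian and Zhang \cite{TZ}.

Section 2 describes the local structure of prequantized Hamiltonian spaces. Section 3 defines their quantization. The main theorem is proved in Section 4 and applied in Section 5. The Appendix contains the analytic estimate.

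Groupoids are Hausdorff, and an arrow $\gamma$ goes from $s(\gamma)$ to $t(\gamma)$. We identify $S^1$ with $\mathbb R/\mathbb Z$, and a circle bundle with connection form $\theta$ with the associated line bundle, whose curvature is $2\pi i\,d\theta$. For a compact symplectic orbifold, $\RR$ denotes the index of the Dolbeault--Dirac operator of a compatible almost complex structure.

\section{Hamiltonian $\gm$-spaces and their local models}

\subsection{Compatible prequantizations}

We first recall the definitions of \cite{BCWZ,X2,LX}.

\begin{defn}
A \emph{quasi-symplectic groupoid} is a Lie groupoid $\gm\toto M$ with $\dim\gm=2\dim M$, a multiplicative $2$-form $\omega$ on $\gm$ and a closed $3$-form $\Omega$ on $M$, such that $d\omega=t^*\Omega-s^*\Omega$ and $\ker\omega\cap\ker ds\cap\ker dt=0$. A \emph{Hamiltonian $\gm$-space} is a left $\gm$-manifold $J:X\to M$ with a $2$-form $\omega_X$ such that
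$$d\omega_X=J^*\Omega,\qquad \act^*\omega_X=\omega+\omega_X\ \text{ on }\gm\times_MX,\qquad \ker\omega_X\cap\ker dJ=0.$$
\end{defn}

\begin{defn}
A \emph{prequantization} of $\gm$ is an $S^1$-central extension $\pi:R\to\gm$ with a multiplicative connection form $\theta$ and a $2$-form $B$ on $M$, such that $dB=\Omega$ and $d\theta=-\pi^*(\omega-t^*B+s^*B)$. A \emph{compatible prequantization} of $X$ is a circle bundle $L\to X$ with a connection form $\theta_L$ and a lift of the $\gm$-action to an $R$-action of weight one, such that $d\theta_L=J^*B-\omega_X$ and $\act^*\theta_L=\theta+\theta_L$.
\end{defn}

If $\Omega$ is not exact, one first pulls $\gm$ back to an open cover of $M$, as in \cite{LX}. This preserves properness and changes neither the orbit space, nor the isotropy groups, nor the intertwiner spaces. So non-exact groupoids are included in what follows. Replacing $\omega$ by $\omega-t^*B+s^*B$ and $\omega_X$ by $\omega_X-J^*B$, we may and do assume that $B=0$ and $\Omega=0$.

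From now on $\gm$ is a proper quasi-symplectic groupoid with a fixed prequantization. A \emph{prequantized $\gm$-space} means a Hamiltonian $\gm$-space with a compatible prequantization and a proper momentum map. We write $\Delta=M/\gm$, and $C^\infty(\Delta)$ for the invariant smooth functions on $M$. They admit partitions of unity because $\gm$ is proper.

\subsection{Charts}

For a compact Lie group $G$, the coadjoint action groupoid $G\ltimes\g^*$ carries the multiplicative forms $\theta_\can=\langle\nu,g^{-1}dg\rangle$ and $\omega_\can=-d\theta_\can$.

\begin{them}[{Zung \cite[Theorem 2.5 and Corollary 2.6]{Zu}}]
Let $m\in M$ and $G=\gm_m$. There are an invariant open ball $V\subset\g^*$ about $0$, an embedding $V\subset M$ transverse to the orbits which sends $0$ to $m$, and an isomorphism $(G\ltimes V,\omega_\can)\cong(\gm|_V,\omega)$ which is the identity on $G$.
\end{them}

We call these data a \emph{chart} at $m$, and we shrink $V$ whenever convenient. Put $\hat G=R_m$, and let $\lambda_m\in\hat\g^*$ be the restriction of $\theta$ to its Lie algebra. The form $\theta$ is bi-invariant on $\hat G$, so $\lambda_m$ is $\hat G$-invariant.

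\begin{lem}\label{lem:chart}
Let $X$ be a prequantized $\gm$-space, $V$ a small chart at $m$, and $X_V=J^{-1}(V)$.
\begin{enumerate}
\item $X_V$ is a Hamiltonian $G$-manifold with proper momentum map $J:X_V\to V$.
\item $\hat G$ acts on $L|_{X_V}$, preserving $\theta_L$, and $\theta_L(\xi_L)=\langle\lambda_m+J,\xi\rangle$ for $\xi\in\hat\g$.
\item Given a chart $V'$ at $m'$ and an arrow of $R$ from $m$ to $m'$, identify the isotropy groups by conjugation. Then the germs of $(X_V,L)$ and $(X_{V'},L)$ along the zero levels are equivariantly isomorphic. The isomorphism is the action of a family of arrows of $R$ which does not depend on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
1) The equivariant map $J$ is transverse to $V$. On $G\times X_V$, the identity $\act^*\omega_X=\omega+\omega_X$ says that $\omega_X$ is invariant and that $\iota_{\xi_X}\omega_X=d\langle J,\xi\rangle$. Suppose that $J(x)=m$ and that $w\in T_xX_V$ lies in the kernel of $\omega_X|_{X_V}$. Then $dJ(w)=0$. The same identity on $\gm\times_MX$ shows that $\ker dJ$ is $\omega_X$-orthogonal to the $\gm$-orbits. Since $T_xX$ is spanned by $T_xX_V$ and the orbit, $w\in\ker\omega_X\cap\ker dJ=0$. As $J$ is proper, $X_V$ is symplectic for small $V$.

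2) The connection $\theta-\pi^*\theta_\can$ on $R|_V$ is flat and multiplicative. Parallel transport along the segments $r\mapsto(g,r\nu)$ therefore gives a groupoid isomorphism $R|_V\cong\hat G\ltimes V$, under which $\theta=\langle\lambda_m+\nu,\hat g^{-1}d\hat g\rangle$. The claim is now the identity $\act^*\theta_L=\theta+\theta_L$.

3) The groupoid $\gm$ is a Hamiltonian $\gm\times\overline\gm$-space with the proper momentum map $(t,s)$. By 1), the arrows from $V$ to $V'$ form a Hamiltonian $G\times G$-manifold of dimension $2\dim G$. Its zero level is a single Lagrangian orbit $(G\times G)/G$. The equivariant Weinstein theorem identifies a neighbourhood of this orbit with a neighbourhood of the zero section in $T^*G$. The cotangent fibre through the given arrow is a family of arrows $\gamma(\nu)$ from $\nu\in V$ to $\nu\in V'$, with $\gamma^*\omega=0$ and $\gamma(g\nu)g=g\gamma(\nu)$. Let $\hat\gamma$ be its horizontal lift through the given arrow of $R$. For fixed $\hat g$, the families $\hat\gamma(g\nu)\hat g$ and $\hat g\hat\gamma(\nu)$ are horizontal and agree at $\nu=0$, so they coincide. The action of $\hat\gamma\circ J$ is the required isomorphism.
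\end{proof}

\subsection{Classical intertwiner spaces}

Let $(X_k,\omega_k,J_k,L_k)$, $k=1,2$, be prequantized $\gm$-spaces. Put $Z=X_2\times_MX_1$ and $Y=\gm\backslash Z$, and let $\mu:Y\to\Delta$ be the natural map. Following the terminology of \cite{MS}, we call the pair \emph{quasi-regular} if the isotropy groups of the $\gm$-action on $Z$ have locally constant dimension. Free and locally free actions are examples.

\begin{prop}\label{pro:orbifold}
For a quasi-regular pair, $Y$ is a symplectic orbifold with the form induced by $\omega_1-\omega_2$, and $L_1\otimes L_2^*$ descends to a prequantum line orbibundle $L_Y$.
\end{prop}

\begin{proof}
Over the open set $V/G\subset\Delta$, the space $Y$ is the symplectic quotient $(\overline{X_{2,V}}\times X_{1,V})\qu G$. Near a point with stabilizer $H$ and symplectic slice $W$, the zero level is $G\times_H\Phi_W^{-1}(0)$ by the local normal form \cite{SL}. Quasi-regularity forces $\Phi_W^{-1}(0)=W^{H^0}$. Hence $Z$ is a manifold, and $Y$ has the symplectic orbifold charts $W^{H^0}/\pi_0(H)$. The central circle of $R$ acts trivially on $L_1\otimes L_2^*$ over $Z$, so $\gm$ acts on this bundle. The two terms $\theta$ cancel in the compatibility conditions, so its connection form is basic. In particular $H^0$ acts trivially on the fibre, and the bundle descends with its connection.
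\end{proof}

For $b\in\Delta$, choose a chart at a point $m$ of $b$, and put
$$U_b=V/G,\qquad Y_b=(\overline{X_{2,V}}\times X_{1,V})\qu G^0 .$$
Then $Y_b\to\mu^{-1}(U_b)$ is an orbifold covering with group $G/G^0$. Let $\hat T_b$ be the identity component of the centre of $\hat G^0$, and let $T_b=\hat T_b/S^1$. The action of $\hat T_b$ on $L_1$ alone induces an action on $L_Y\to Y_b$. It preserves the connection and the map $\mu$, and it is normalized by the covering group. Its momentum map is $h_b=(\lambda_m+J_1)|_{\hat\tf_b}$.

\begin{lem}\label{lem:tori}
Let $b'\in U_b$. Over a neighbourhood of $b'$ there is an open embedding $Y_{b'}\subset Y_b$, covering the identity of $Y$, under which $\hat T_b$ acts on $L_Y$ as a subtorus of $\hat T_{b'}$.
\end{lem}

\begin{proof}
Represent $b'$ by $\nu\in V$. A small ball about $\nu$ in $\g_\nu^*\subset\g^*$ is a chart at $\nu$, because $\langle\nu,g^{-1}dg\rangle$ is closed on $G_\nu$. By Lemma \ref{lem:chart}(3) we may use it to define $Y_{b'}$. The stabilizer of $\nu$ in $G^0$ is connected, so it equals $(G_\nu)^0$. This gives the embedding. Finally, $\hat T_b$ is a central subgroup of $(\hat G_\nu)^0$.
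\end{proof}

\section{Quantization of Hamiltonian $\gm$-spaces}

\subsection{Reduced Riemann--Roch numbers}

Let $K$ be a compact Lie group, possibly disconnected, with an invariant inner product on $\kk$. Let $(N,\omega,\Phi)$ be a Hamiltonian $K$-manifold. A \emph{Kostant bundle} is an equivariant Hermitian vector bundle $E$ with an invariant connection of curvature $-2\pi i\,\omega\cdot\mathrm{id}$, on whose sections $\xi\in\kk$ acts by $-\nabla_{\xi_N}+2\pi i\langle\Phi,\xi\rangle$.

The Kirwan vector field is $\kappa(x)=\Phi(x)_N(x)$. Call a relatively compact invariant open set $U$ \emph{admissible} if $\kappa$ has no zero on $\partial U$. Shifting the Dolbeault symbol by $\kappa$ gives a transversally elliptic symbol on $U$, whose index \cite{At} we denote by $\RR_K(U,E,\Phi)$. For compact $N$ and $U=N$ this is the equivariant index $\RR_K(N,E)$. If $\Phi^{-1}(0)$ is compact, it has admissible neighbourhoods $U$ in which $\kappa$ vanishes only on $\Phi^{-1}(0)$, and one sets
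$$Q_0(N,E)=[\RR_K(U,E,\Phi)]^K\in\mathbb Z .$$
This number depends only on the germ along $\Phi^{-1}(0)$, and it vanishes if that set is empty. We use the $[Q,R]=0$ theorem in the following local form, which allows $K$ to be disconnected.

\begin{them}[{Paradan--Vergne \cite[\S\S8--10 and \S12]{PV}}]\label{thm:PV}
Let $E$ be a Kostant bundle.
\begin{enumerate}
\item For every admissible $U$ one has $[\RR_K(U,E,\Phi)]^K=Q_0(U,E)$.
\item Let $\Phi^{-1}(0)$ be compact. Assume either that $0$ is a regular value, or that $E$ is a line bundle and the stabilizers on $\Phi^{-1}(0)$ have locally constant dimension. Then $Q_0(N,E)=\RR(N\qu K,E\qu K)$.
\end{enumerate}
\end{them}

We also need this for orbifolds. Suppose that $N=F/H$, where a compact group $H$ acts locally freely on a manifold $F$ and commutes with $K$. Let $p:F\to N$ be the projection and $\vartheta$ a $K$-invariant connection form. A neighbourhood $N'$ of $F\times\{0\}$ in $F\times\hh^*$ is a Hamiltonian $K\times H$-manifold, with
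$$\omega'=p^*\omega-d\langle\nu,\vartheta\rangle,\qquad \langle\Phi',(\xi,\zeta)\rangle=\langle\Phi,\xi\rangle+\langle\nu,\vartheta(\xi_F)+\zeta\rangle .$$
The bundle $E'=p^*E$, with the connection $p^*\nabla+2\pi i\langle\nu,\vartheta\rangle$, is a Kostant bundle.

\begin{lem}\label{lem:stages}
If $N$ is compact, then $Q_0(N',E')=[\RR_K(N,E)]^K$. If $\Phi^{-1}(0)$ is compact and $N$ is a manifold near it, then $Q_0(N',E')=Q_0(N,E)$.
\end{lem}

\begin{proof}
Let $U$ be $N$ in the first case, and a small admissible neighbourhood of $\Phi^{-1}(0)$ in the second. Put $U'=p^{-1}(U)\times\{|\nu|<\delta\}$, and multiply the inner product on $\hh^*$ by a constant $r$. In the splitting $TN'=p^*TN\oplus\hh\oplus\hh^*$, the Kirwan field is
$$(\kappa+O(\delta),\ r\nu+O(1),\ 0).$$
Take $\delta$ small and then $r$ large. The first component is nonzero over $\partial U$ and the second is nonzero on $|\nu|=\delta$. So $U'$ is admissible, and the error terms can be scaled to zero, one after the other, through transversally elliptic symbols. The resulting symbol is homotopic to the product of the pull-back of the shifted symbol of $U$ and the Bott symbol of $\hh^*$. By the Thom isomorphism and the free action property \cite{At}, the $H$-invariant part of its index is $\RR_K(U,E,\Phi)$. Now take $K$-invariants and apply Theorem \ref{thm:PV}(1) to $U'$.
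\end{proof}

An effective symplectic orbifold is the quotient of its unitary frame bundle, which is a manifold. Applying Lemma \ref{lem:stages} to this bundle and Theorem \ref{thm:PV}(2) to $N'$, we obtain

\begin{cor}\label{cor:orb}
Let $N$ be a compact effective Hamiltonian $K$-orbifold with a Kostant bundle $E$.
\begin{enumerate}
\item If $N$ is a manifold near $\Phi^{-1}(0)$, then $[\RR_K(N,E)]^K=Q_0(N,E)$.
\item If $E$ is a line bundle and the stabilizers on $\Phi^{-1}(0)$ have locally constant dimension, then $[\RR_K(N,E)]^K=\RR(N\qu K,E\qu K)$.
\end{enumerate}
\end{cor}

\subsection{Bohr--Sommerfeld orbits}

\begin{defn}
A unitary representation of $R_m$ is \emph{flat} if its differential is $2\pi i\lambda_m\cdot\mathrm{id}$. The orbit $b$ of $m$ is \emph{Bohr--Sommerfeld} if there is a nonzero flat representation. We denote by $\widehat\gm$ the set of pairs $(b,\rho)$, where $b\in\Delta$ and $\rho$ is a class of irreducible flat representations of $R_m$, $m\in b$. Different points of $b$ are identified by conjugation in $R$.
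\end{defn}

Thus $b$ is Bohr--Sommerfeld exactly when $\theta$ has trivial holonomy over the identity component of $\gm_m$. Each orbit carries finitely many $\rho$. By Lemma \ref{lem:chart}(2), the bundle $L\otimes\rho^*$ on $X_V$ is a Kostant bundle for $G=\gm_m$.

\begin{defn}
The \emph{quantization} of a prequantized $\gm$-space $X$ is the function on $\widehat\gm$ given by
$$Q(X;b,\rho)=Q_0(X_V,L\otimes\rho^*).$$
\end{defn}

By Lemma \ref{lem:chart}(3), this does not depend on $m$ or on the chart. If $\gm_m$ acts locally freely on $J^{-1}(m)$, it is the Riemann--Roch number of the orbifold $J^{-1}(m)/\gm_m$ with coefficients in $L\otimes\rho^*$.

Let $\I\subset\Delta$ be the set of orbits $b$ for which $\lambda_m|_{\hat\tf_b}$ is a weight of the torus $\hat T_b$. It contains all Bohr--Sommerfeld orbits.

\begin{lem}
The set $\I$ is closed and discrete.
\end{lem}

\begin{proof}
In a chart at $m$, every orbit is represented by a point $\nu$ in the dual of a fixed Cartan subalgebra, and only finitely many groups $(\hat G_\nu)^0$ occur. The element $\lambda_m+\nu$ is fixed by $(\hat G_\nu)^0$, so it is determined by its restriction to the centre of $\hat\g_\nu$. If the orbit lies in $\I$, then $\lambda_m+\nu$ therefore lies in one of finitely many lattices.
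\end{proof}

\section{Quantization of classical intertwiner spaces}

\subsection{The main theorem}

\begin{them}\label{thm:main}
Let $(\gm\toto M,\omega+\Omega)$ be a proper quasi-symplectic groupoid with a prequantization. Let $X_1,X_2$ be Hamiltonian $\gm$-spaces with proper momentum maps and compatible prequantizations. Assume that $Y=\overline{X_2}\times_\gm X_1$ is compact and that the isotropy groups on $X_2\times_MX_1$ have locally constant dimension. Then $Y$ is a symplectic orbifold prequantized by $L_Y$, and
\begin{equation}\label{eq:main}
\RR(Y,L_Y)=\sum_{(b,\rho)\in\widehat\gm}Q(X_2;b,\rho)\,Q(X_1;b,\rho).
\end{equation}
\end{them}

The first assertion is Proposition \ref{pro:orbifold}. The sum is finite, since only the orbits in $\I\cap\mu(Y)$ contribute. The rest of this section is devoted to the proof of Eq.~(\ref{eq:main}).

\subsection{The contribution of one orbit}\label{sec:cut}

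Fix $b\in\I$ and a chart $V$ at $m\in b$. A multiple of $\lambda_m$ exponentiates to a character of $\hat G^0$. The determinant of the induced representation is a character of $\hat G$ with differential $2\pi iq\lambda_m$, for some integer $q\geq1$. Its kernel $K$ is a central extension of $G$ by the group $\mathbb Z_q$ of $q$-th roots of unity, with Lie algebra $\ker\lambda_m\cong\g$. Each $L_k$ is a Kostant bundle for $K$ on $X_{k,V}$, with momentum map $J_k$. The flat representations of $\hat G$ correspond to those representations of $K$ which are trivial on $K^0$ and on which $\mathbb Z_q$ acts with weight one.

We compactify $X_{k,V}$ by non-abelian symplectic cutting \cite{Le,Wo,Me}, with some care because $K$ is disconnected. Let $T$ be a maximal torus of $K^0$, and let $\mathsf W=N_K(T)/T$.

\begin{lem}
There are arbitrarily small simple rational $\mathsf W$-invariant polytopes $P\subset\tf^*$, containing $0$ in their interior, such that distinct facets in the same $\mathsf W$-orbit are disjoint.
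\end{lem}

\begin{proof}
Take the normal fan of any invariant rational polytope and subdivide it barycentrically. The new fan is invariant and simplicial, and it is the normal fan of a rational polytope with $0$ in its interior. The rays of any one of its cones come from cones of different dimensions, so they lie in different orbits. Average the support numbers over $\mathsf W$ and rescale.
\end{proof}

From each orbit $j$ of facets of $P$ choose one facet $\langle\nu,n_j\rangle=c_j$, where $n_j$ is an integral outward normal, and put
$$\ell_j(\nu)=\max_{k\in K}\langle\nu,\Ad_kn_j\rangle,\qquad \nu\in\kk^*.$$
For $\nu\in\tf^*$ the maximum is attained on $\mathsf Wn_j$, so $K\cdot P=\{\ell_j\leq c_j\text{ for all }j\}$. If $\nu$ lies on the chosen facet, then $n_j$ is the only maximizer in $\mathsf Wn_j$. Hence $n_j$ is fixed by $\mathsf W_\nu$, and so by $K_\nu$, and $\ell_j=\langle\cdot,n_j\rangle$ near $\nu$ in $\kk_\nu^*$. It follows that $\ell_j\circ J_k$ is smooth near the preimage of the $K$-orbit of the facet. It generates a circle action which commutes with $K$ and lifts to $L_k$. On the cross-section at $\nu$, this is the action of the central circle $\exp(\mathbb Rn_j)\subset K_\nu$. The circles belonging to facets through a common point commute.

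The numbers $c_j$ can be varied independently. By Sard's theorem we can choose them so that, over each face of $P$, the differentials of the functions $\ell_j$ defining that face are independent on $X_{1,V}$, on $X_{2,V}$ and on $Y$. This condition is open by properness, so we can take the $c_j$ rational. Multiplying $(n_j,c_j)$ by an integer, we make them integral.

Now collapse the circles in $J_k^{-1}(K\cdot P)$. Near a face defined by a set $A$ of indices, this means reducing $X_{k,V}\times\mathbb C^A$ at the regular level $\ell_j\circ J_k+\pi|z_j|^2=c_j$, $j\in A$. The result is a compact Hamiltonian $K$-orbifold $X_k^P$ with momentum image in $K\cdot P$. It contains $J_k^{-1}(K\cdot\operatorname{int}P)$ as a dense open set, so it is effective. Since the $c_j$ are integers, $L_k$ induces a Kostant line bundle on it.

Choose two such polytopes $P_1\subset\operatorname{int}P_2\subset V$, containing no nonzero weight of $T$, and put
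$$Y^b=\big(\overline{X_2^{P_2}}\times X_1^{P_1}\big)\qu G .$$
The stabilizers on this zero level have locally constant dimension. Indeed, suppose that $\xi\in\g$ fixes $(x_2,[x_1])$. Then $\xi$ fixes $x_2$, and it acts at $x_1$ as some combination of the generators of the collapsed circles. This combination vanishes at the corresponding point of $Y$. It is therefore trivial, by the independence of the $d\ell_j$ on $Y$. So $(x_2,[x_1])$ and $(x_2,x_1)$ have the same infinitesimal stabilizer.

Hence $Y^b$ is a compact prequantized symplectic orbifold with a map $\mu:Y^b\to\mu(Y)$. By reduction in stages, it is the cut of $Y$ along $P_1$. It agrees with $Y$ over the neighbourhood $O_b=(K\cdot\operatorname{int}P_1)/G$ of $b$. Near the fibre over any $b'$, the collapsed circles act through $T_{b'}$. Consequently the coverings $Y_{b'}$, the torus actions and their momentum maps all descend to $Y^b$, and Lemma \ref{lem:tori} remains true there.

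\begin{prop}\label{pro:local}
One has $\RR(Y^b,L_{Y^b})=\sum_\rho Q(X_2;b,\rho)\,Q(X_1;b,\rho)$, where $\rho$ runs over the irreducible flat representations of $R_m$.
\end{prop}

\begin{proof}
Let $\sigma$ be an irreducible representation of $K$ which is nontrivial on $K^0$. Let $\nu\neq0$ be a highest weight of $\sigma|_{K^0}$. Its weight space is a representation of $K_\nu$, which defines a Kostant bundle $E_\sigma$ on the orbit $K\nu$. The Borel--Weil--Bott theorem, applied on each component of the orbit, gives $\RR_K(K\nu,E_\sigma)=\sigma$. Since $K\nu$ misses $K\cdot P_k$, the zero level of $X_k^{P_k}\times\overline{K\nu}$ is empty. By Corollary \ref{cor:orb}(1), $\sigma$ does not occur in $\RR_K(X_k^{P_k},L_k)$.

As $\mathbb Z_q$ acts with weight one, only flat representations $\rho$ can occur. Corollary \ref{cor:orb}(1), applied to $L_k\otimes\rho^*$, gives
$$\RR_K(X_k^{P_k},L_k)=\sum_\rho Q(X_k;b,\rho)\,\rho .$$
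Finally, Corollary \ref{cor:orb}(2) gives
$$\RR(Y^b,L_{Y^b})=\big[\RR_K(X_2^{P_2},L_2)^*\otimes\RR_K(X_1^{P_1},L_1)\big]^K.\qedhere$$
\end{proof}

\subsection{Deformation of the Dirac operator}

Everything in this subsection applies both to $Y$ and to the cuts $Y^b$. Take finitely many points $b_\alpha\in\Delta\setminus\I$, and write $U_\alpha,Y_\alpha,\hat T_\alpha,h_\alpha$ for the corresponding objects. Give $\tf_\alpha$ an inner product invariant under the covering group. If $\chi$ is a weight of $\hat T_\alpha$ which restricts to $1$ on the central circle, then $h_\alpha-\chi$ takes values in $\tf_\alpha^*\cong\tf_\alpha$. Since $b_\alpha\notin\I$, we can shrink $U_\alpha$ so that
\begin{equation}\label{eq:gap}
|h_\alpha-\chi|\geq\varepsilon>0\qquad\text{for all such }\chi .
\end{equation}
Let $f_\alpha\geq0$ be functions in $C^\infty(\Delta)$ with compact support in $U_\alpha$.

There is a metric on $Y$ which, for each $\alpha$, is $T_\alpha$-invariant over a neighbourhood of $\supp f_\alpha$ (compare \cite{CG}). To see this, choose cut-off functions $\psi_\alpha\in C^\infty(\Delta)$ with compact support in $U_\alpha$, equal to $1$ near $\supp f_\alpha$. Let $\mathrm{Av}_\alpha$ denote averaging over $T_\alpha$; it descends to $\mu^{-1}(U_\alpha)$. By Lemma \ref{lem:tori}, the operators $1-\psi_\alpha+\psi_\alpha\mathrm{Av}_\alpha$ commute. Apply their product to any metric.

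Polar decomposition of the symplectic form with respect to this metric gives a compatible almost complex structure with the same invariance. We use its Hermitian metric from now on. Let $\Sp=\Lambda^{0,\bullet}T^*Y$, with Clifford action $c(v)^2=-|v|^2$ and with the Clifford connection induced by the Levi-Civita connection and its projection to $T^{1,0}Y$. Let $D$ be the Dirac operator on $\Sp\otimes L_Y$.

For $\xi$ in the Lie algebra of one of the tori, let $v_\xi$ be its vector field. For a map $\eta$ into this Lie algebra, put $v_\eta(y)=v_{\eta(y)}(y)$. Set $\beta(x)=x/\sqrt{1+|x|^2}$. Near $\supp f_\alpha$, decompose a section $s$ on $Y_\alpha$ into $\hat T_\alpha$-weight components $s_\chi$, and define
$$\Theta_\alpha s=i\sum_\chi c\big(v_{\beta(h_\alpha-\chi)}\big)s_\chi .$$
This operator commutes with the covering group. Hence $\Theta=\sum_\alpha f_\alpha\Theta_\alpha$ is well defined on $Y$. It is bounded, odd and self-adjoint, and it commutes with $C^\infty(\Delta)$. The operator
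$$D_u=D+u\Theta$$
therefore has index $\RR(Y,L_Y)$, and $[D_u,\varphi]=c(d\varphi)$ for all $\varphi\in C^\infty(\Delta)$. In particular, if $\varphi_j\in C^\infty(\Delta)$ and $\sum\varphi_j^2=1$, then
\begin{equation}\label{eq:IMS}
\|D_us\|^2=\sum_j\|D_u(\varphi_js)\|^2-\sum_j\big\||d\varphi_j|\,s\big\|^2 .
\end{equation}

\begin{prop}\label{pro:estimate}
Let $C\subset\Delta$ be a compact set on which $\sum f_\alpha>0$. There is $a>0$ such that, for all large $u$ and all $s$ supported in $\mu^{-1}(C)$,
$$\|D_us\|^2\geq au\|s\|^2 .$$
\end{prop}

\begin{proof}
By Eq.~(\ref{eq:IMS}) it suffices to treat sections supported over a small neighbourhood of a point $b'\in C$. Lift them to $Y_{b'}$. By Lemma \ref{lem:tori}, those $\hat T_\alpha$ with $b'\in\supp f_\alpha$ generate a subtorus $\hat T'\subset\hat T_{b'}$, which preserves all our structures there. Let $h$ be its momentum map and $T'=\hat T'/S^1$. The operator $D_u$ preserves the weight spaces of $\hat T'$, so we may assume that $s$ has weight $\chi$. Then
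$$D_us=Ds+iu\,c(v_\eta)s,\qquad \eta=\sum_\alpha f_\alpha\,\beta\big((h-\chi)|_{\tf_\alpha}\big).$$
The maps $\eta$ are $T'$-invariant. They are bounded in $C^2$ uniformly in $\chi$, because $\beta$ and its derivatives are bounded. By Eq.~(\ref{eq:gap}), $\langle h-\chi,\eta\rangle\geq a_0$ for some $a_0>0$ independent of $\chi$.

Let $\tau_\xi=\nabla_{v_\xi}-\mathcal L_{v_\xi}$, an endomorphism of $\Sp$. Since $s$ has weight $\chi$, Kostant's formula gives
$$\nabla_{v_\xi}s=\tau_\xi s+2\pi i\langle h-\chi,\xi\rangle s .$$
For an orthonormal frame $e_j$ one has $Dc(v)+c(v)D=\sum_jc(e_j)c(\nabla_{e_j}v)-2\nabla_v$. Therefore
$$\|D_us\|^2=\|Ds\|^2+u^2\big\||v_\eta|\,s\big\|^2+u\big(\Xi_\eta s,s\big)+4\pi u\big(\langle h-\chi,\eta\rangle s,s\big),$$
where
\begin{equation}\label{eq:Xi}
\Xi_\eta=i\sum_jc(e_j)c(\nabla_{e_j}v_\eta)-2i\tau_\eta .
\end{equation}
The Lichnerowicz formula gives $\|Ds\|^2\geq\|\nabla s\|^2-a_1\|s\|^2$. Applying Lemma \ref{lem:osc} of the Appendix with $\delta=2\pi a_0$, we get $\|D_us\|^2\geq(2\pi a_0u-a_1)\|s\|^2$ for large $u$, uniformly in $\chi$.
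\end{proof}

\subsection{Proof of the main theorem}

For each of the finitely many $b\in\I\cap\mu(Y)$, choose a cut $Y^b$ as in Section \ref{sec:cut}, so small that the sets $O_b$ are disjoint. Let $Y'$ be the disjoint union of the $Y^b$. It agrees with $Y$ over $O=\bigcup O_b$. By Proposition \ref{pro:local}, it remains to show that $Y$ and $Y'$ have the same Riemann--Roch number.

Choose $\varphi,\varphi_1,\varphi_2\in C^\infty(\Delta)$ such that $\varphi$ has compact support in $O$, $\varphi_1^2+\varphi_2^2=1$, $\varphi=1$ on $\supp\varphi_1$, and $\varphi_2=0$ near $\I\cap\mu(Y)$. The compact set $C=\mu(Y)\cap\supp\varphi_2$ misses $\I$. We can therefore choose points $b_\alpha$ and functions $f_\alpha$ as above with $\sum f_\alpha>0$ on $C$.

Use these data on both $Y$ and $Y'$. Interpolating between the two invariant metrics with a function from $C^\infty(\Delta)$, we arrange that they agree over a neighbourhood of $\supp\varphi$. The operators $D_u$ on $Y$ and $D_u'$ on $Y'$ then agree there. On pairs $w=(s,s')$ of sections, with the grading of the second summand reversed, consider the odd self-adjoint operators
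$$\mathcal D=D_u\oplus(-D_u'),\qquad \Psi(s,s')=(\varphi s',\varphi s).$$
The index of $\mathcal D$ is $\RR(Y,L_Y)-\RR(Y',L_{Y'})$. The anticommutator of $\mathcal D$ and $\Psi$ is $(s,s')\mapsto(c(d\varphi)s',-c(d\varphi)s)$, whose norm is bounded by a constant $a_2$ independent of $u$. By Eq.~(\ref{eq:IMS}) and Proposition \ref{pro:estimate}, for $r>0$ and large $u$,
\begin{align*}
\|(\mathcal D+r\Psi)w\|^2&\geq\|\mathcal Dw\|^2+r^2\|\varphi w\|^2-ra_2\|w\|^2\\
&\geq au\|\varphi_2w\|^2+r^2\|\varphi_1w\|^2-(ra_2+a_3)\|w\|^2,
\end{align*}
with $a_3$ independent of $r$ and $u$. Choose $r$ with $r^2>ra_2+a_3$, and then $u$ large with $au\geq r^2$. Then $\mathcal D+r\Psi$ is invertible. Since $\Psi$ is bounded, $\mathcal D$ has index zero. This proves Theorem \ref{thm:main}. \qed

\section{Applications}

\subsection{Factorization and quasi-Hamiltonian $G$-spaces}

The groupoid $\gm\times\overline\gm$ is prequantized by $(R\times\overline R)/S^1$. Its irreducible flat representations are the products $\rho\boxtimes\bar\rho'$.

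\begin{cor}\label{cor:fact}
Let $X$ be a prequantized $\gm\times\overline\gm$-space with momentum map $(J',J'')$. Assume that $X\qu\gm=\gm\backslash\{J'=J''\}$ is compact and that the isotropy groups of the diagonal action on $\{J'=J''\}$ have locally constant dimension. Then
$$\RR(X\qu\gm,L\qu\gm)=\sum_{(b,\rho)\in\widehat\gm}Q\big(X;(b,b),\rho\boxtimes\bar\rho\big).$$
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main} to $X_1=X$ and to $X_2=\gm$, with momentum map $(t,s)$ and prequantization $R$. The intertwiner space is $X\qu\gm$, with the same isotropy groups. The multiplicities of $X_2$ at $(b,b')$ vanish for $b\neq b'$, because the fibre is empty. At $(b,b)$, the cross-section is $G\times V\subset T^*G$. Lemma \ref{lem:stages}, with $F=G$ and $N$ a point, shows that the multiplicity of $\rho\boxtimes\bar\rho'$ is $\dim[\rho^*\otimes\rho']^G$. Schur's lemma completes the proof.
\end{proof}

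\begin{rmk}
Let $G$ be a compact Lie group with an invariant inner product on $\g$, and let $\gm$ be the pull-back of the AMM groupoid $G\times G\toto G$ to an open cover. For any prequantization of $\gm$, Corollary \ref{cor:fact} is a factorization formula for prequantized compact quasi-Hamiltonian $G\times G$-spaces. The sum runs over the Bohr--Sommerfeld conjugacy classes and the flat projective representations of their centralizers. If $G$ is connected and simply connected, the centralizers are connected and $\widehat\gm$ is the set of weights of the given level, so we recover the quasi-regular case of \cite{MW}. The corollary needs neither assumption on $G$.
\end{rmk}

\subsection{Symplectic groupoids}

Let $(\gm,\omega)$ be a symplectic groupoid with proper source map, prequantized by $(R,\theta)$ with $B=0$. Each orbit $b\cong t^{-1}(m)/\gm_m$ is a compact symplectic manifold. For $(b,\rho)\in\widehat\gm$, the bundle $R\otimes\rho^*$ on $t^{-1}(m)$ descends to $b$. Let $d(b,\rho)$ be its Riemann--Roch number. For $\gm=T^*G$ this is the dimension of the corresponding irreducible representation of $G$.

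\begin{cor}
For every compact prequantized $\gm$-space $X$,
$$\RR(X,L)=\sum_{(b,\rho)\in\widehat\gm}d(b,\rho)\,Q(X;b,\rho).$$
If $\gm$ itself is compact, then
$$\RR(\gm,R)=\sum_{(b,\rho)\in\widehat\gm}d(b,\rho)^2 .$$
\end{cor}

\begin{proof}
Take $X_1=X$ and $X_2=\gm$, with the left action, the momentum map $t$ and the prequantization $R$. The action on $X_2$ is free, and $(\gamma,x)\mapsto\gamma^{-1}x$ identifies $(Y,L_Y)$ with $(X,L)$. By Theorem \ref{thm:PV}(2), $Q(\gm;b,\rho)=d(b,\rho)$. The second formula is the case $X=\gm$.
\end{proof}

For a finite group, the second formula says that its order is the sum of the squares of the dimensions of its irreducible projective representations with a given cocycle. For the torus bundle of a compact integral affine manifold, every $d(b,\rho)$ equals $1$, and the formula is the count of Bohr--Sommerfeld fibres \cite{An,HKY}.

\section{Appendix}

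We prove the estimate used in Proposition \ref{pro:estimate}. It is a version, uniform in $\eta$, of the harmonic oscillator argument of \cite{TZ}. The endomorphism $\Xi_\eta$ is defined by Eq.~(\ref{eq:Xi}). It is Hermitian when $\eta$ is invariant, since $v_\eta$ is then divergence free.

\begin{lem}\label{lem:osc}
Let a torus $T$ act on an almost Hermitian orbifold, preserving its structure, and let $L$ be a Hermitian line bundle with connection. Let $C$ be a compact subset, and let $\mathcal E$ be a family of invariant maps into $\tf$ which is bounded in $C^2$ near $C$. For each $\delta>0$ there is $u_0$ such that
$$q_{u,\eta}(s):=\|\nabla s\|^2+u^2\big\||v_\eta|\,s\big\|^2+u(\Xi_\eta s,s)\geq-\delta u\|s\|^2$$
for all $u\geq u_0$, all $\eta\in\mathcal E$ and all sections $s$ of $\Sp\otimes L$ supported in $C$.
\end{lem}

\begin{proof}
We work in orbifold charts, and write $\Tr|A|$ for the sum of the singular values of a linear map $A$.

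1) Let $\eta$ be an invariant $C^1$ map, let $y$ be a zero of $v_\eta$, and put $A=\nabla v_\eta(y)$. We claim that
\begin{equation}\label{eq:point}
\Tr|A|+\Xi_\eta(y)\geq0 .
\end{equation}
Put $\xi=\eta(y)$. Then $A=A_0+A_1$, where $A_0=\nabla v_\xi(y)$ is skew-Hermitian and $A_1w=v_{d\eta(w)}(y)$. The flow of $v_\xi$ fixes $y$, and it preserves $\eta$ and all the generating vector fields of $T$. Hence $A_0A_1=A_1A_0=0$. So $A$ is block diagonal for the orthogonal splitting $\ker A_0\oplus\operatorname{im}A_0$, and $\Tr|A|=\Tr|A_0|+\Tr|A_1|$.

In a basis of singular vectors of $A_1$, one sees that $\sum c(e_j)c(A_1e_j)$ has norm at most $\Tr|A_1|$. Next let $ia_1,\dots,ia_n$ be the complex eigenvalues of $A_0$, in unitary coordinates $z_1,\dots,z_n$. On the basis vector $\prod_j(d\bar z_j)^{\epsilon_j}$ of $\Sp_y$, where $\epsilon_j\in\{0,1\}$, we have
$$i\sum_jc(e_j)c(A_0e_j)=\sum_j2a_j(1-2\epsilon_j),\qquad -2i\tau_\xi=\sum_j2a_j\epsilon_j .$$
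The sum of these is $\sum2a_j(1-\epsilon_j)\geq-2\sum|a_j|=-\Tr|A_0|$. This proves Eq.~(\ref{eq:point}).

2) The $C^1$-closure $\overline{\mathcal E}$ is compact by the Arzel\`a--Ascoli theorem. Fix $y\in C$ and $\eta_0\in\overline{\mathcal E}$. We show that $q_{u,\eta}(s)\geq-\frac12\delta u\|s\|^2$ for large $u$, for $s$ supported near $y$, and for $\eta$ near $\eta_0$ in $C^1$.

If $v_{\eta_0}(y)\neq0$, the term in $u^2$ dominates. Otherwise put $A=\nabla v_{\eta_0}(y)$, and choose a smooth local field $O$ of orthogonal transformations with $\Tr(O_yA)=\Tr|A|$. Expanding $\|\nabla s+u(Ov_\eta)^\flat\otimes s\|^2\geq0$ and integrating by parts gives
$$\|\nabla s\|^2+u^2\big\||v_\eta|\,s\big\|^2\geq u\big(\dv(Ov_\eta)s,s\big).$$
The endomorphism $\dv(Ov_\eta)+\Xi_\eta$ depends continuously on the point and on $\eta\in C^1$. At $(y,\eta_0)$ it equals $\Tr|A|+\Xi_{\eta_0}(y)$, which is nonnegative by Eq.~(\ref{eq:point}). It is therefore at least $-\delta/2$ nearby.

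3) For fixed $\eta_0$, cover $C$ by finitely many of these neighbourhoods, and choose subordinate functions with $\sum\varphi_j^2=1$ on $C$. Then
$$q_{u,\eta}(s)=\sum_jq_{u,\eta}(\varphi_js)-\sum_j\big\||d\varphi_j|\,s\big\|^2 .$$
The last sum does not depend on $u$, so the lemma holds for all $\eta$ near $\eta_0$. The compactness of $\overline{\mathcal E}$ completes the proof.
\end{proof}

\end{document}
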